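\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Berge's Conjecture for Simple Knots with $p>k^2$]
{A Short Proof of Berge's Conjecture for Simple Knots with $p>k^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~D.~Rasmussen proved that when $p>k^2$, the simple knot of homology class $k$ in
$L(p,q)$ has an integer $S^3$ surgery exactly when it belongs to one of Berge's
families I--VI. We give a short proof. The underlying arithmetic problem is to decide
when the lattice $\{(a,b): b\equiv ap \pmod{k^2}\}$ has one point in each cell of a
grid of $k\times k$ squares. We solve it with a telescoping sum and a pigeonhole
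count. The argument applies to all $k$ and needs no computer verification.
\end{abstract}

\maketitle

\section{Introduction}

Dehn surgery removes a neighborhood of a knot from a $3$-manifold and glues a solid
torus back in a different way. Berge \cite{Berge} found twelve families of knots in
$S^3$ on which an integer surgery produces a lens space, and Berge's conjecture
predicts that there are no others.

Each such surgery can be run backwards, starting from the dual knot in the lens space.
The duals of Berge's knots are {\em simple}: each is a union of two arcs, one in each
meridian disk of the standard genus one Heegaard diagram. We write $K(p,q,k)$ for the
simple knot of class $k\in H_1(L(p,q))\cong\Z/p$, with the conventions of \cite{JR}.
Reversing the knot changes the sign of $k$, so we take $k$ to be a positive integer.
For simple knots with $p>k^2$, the conjecture says that the following list is complete.

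\begin{definition}\label{def:types}
An integer $p$ is {\em of Berge type modulo $k^2$} if one of the following holds,
for some integer $i$, or for some positive integer $d$ and sign $\eps=\pm1$:
\begin{align*}
\text{\em I, II:}\quad & p\equiv ik\pm1 \pmod{k^2}, && \gcd(i,k)\in\{1,2\};\\
\text{\em III:}\quad & p\equiv \pm d(2k+\eps) \pmod{k^2},
   && d\mid k-\eps,\quad \tfrac{k-\eps}{d}\text{ odd};\\
\text{\em IV:}\quad & p\equiv \pm d(k+\eps) \pmod{k^2}, && d\mid 2k-\eps;\\
\text{\em V:}\quad & p\equiv \pm d(k+\eps) \pmod{k^2}, && d\mid k+\eps,\quad d\text{ odd}.
\end{align*}
Berge's type {\em VI} is contained in type {\em V}.
\end{definition}

J.~Rasmussen \cite{JR} turned the conjecture into a question of arithmetic. Write
$[x]_N$ for the residue of $x$ in $\{0,\dots,N-1\}$. For $0<k<p$ and $\gcd(p,q)=1$,
define $f:\Z\to\Z$ by $f(0)=0$ and
\begin{equation}\label{eq:f}
f(i+1)-f(i)=\begin{cases} k-p & [iq]_p<k,\\ k & \text{otherwise.}\end{cases}
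\end{equation}
This function has period $p$. Put $G(p,q,k):=\max f-\min f$. We use the following
four facts from topology, which are also the starting point of \cite{SR}.

\begin{itemize}
\item[(A)] $K(p,q,k)$ has an integer homology sphere surgery if and only if
$q\equiv\pm k^2\pmod p$. As an unoriented knot, its mirror image is $K(p,-q,k)$
\cite[Lemmas 2.5 and 2.6]{JR}.

\item[(B)] If $\gcd(p,k)=1$, then up to a unit the Alexander polynomial of $K(p,q,k)$ is
\[
\frac{t-1}{t^p-1}\sum_{i=0}^{p-1}t^{f(i)}.
\]
This is a computation in Fox calculus \cite[Proposition 3.1 and Section 6]{JR}.

\item[(C)] If an integer surgery on $K\subset L(p,q)$ gives $S^3$, then the genus $g$
of the dual knot satisfies $2g-1\le p$ \cite[Corollary 8.5]{KMOS}. The same holds
with any L-space homology sphere in place of $S^3$ \cite[Theorem 1]{JR}.

\item[(D)] If $p>k^2$ is of Berge type modulo $k^2$, then $K(p,\pm k^2,k)$ has an
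integer $S^3$ surgery. These are Berge's examples \cite{Berge}, as tabulated in
\cite[Section 6.2]{JR} and \cite[Section 1.2]{Greene}.
\end{itemize}

Our purpose is to give a short proof of the main theorem of \cite{SR}.

\begin{theorem}[S.~D.~Rasmussen]\label{thm:main}
Suppose that $p>k^2$. The following are equivalent.
\begin{itemize}
\item[(a)] $K(p,q,k)$ has an integer $S^3$ surgery.
\item[(b)] $q\equiv\pm k^2\pmod p$ and $G(p,k^2,k)<2p$.
\item[(c)] $q\equiv\pm k^2\pmod p$ and $p$ is of Berge type modulo $k^2$.
\end{itemize}
\end{theorem}

The statement in \cite{SR} has $q\equiv k^2$; by (A), the sign is a choice of
orientation. Our proof that (b) and (c) are equivalent uses no outside results.

Berge's first six families come from the knots in a solid torus with a solid torus
surgery, which were classified by Gabai and Berge \cite{Gabai,BergeTorus}. As in
\cite{SR}, there is a consequence for arbitrary knots.

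\begin{cor}\label{cor:main}
Let $K\subset L(p,q)$ be any knot of class $k$ with an integer $S^3$ surgery, and
suppose that $p>k^2$. Then $K$ is homologous to a simple knot from one of these six
families.
\end{cor}

The original proof of Theorem \ref{thm:main} is a long analysis of ``mobile points''
for $k>100$, together with a computer check for $k\le100$. Greene \cite{Greene} removed
the hypothesis $p>k^2$, using Donaldson's theorem, correction terms, and a
classification of linear changemaker lattices. He also reports a topological proof by
Berge that the list of simple knots is complete \cite[Section 1.4]{Greene}. Tange
\cite{Tange} treated a different range of parameters through the coefficients of the
Alexander polynomial. The knots $K(k^2,q,k)$ that correspond to our
Theorem \ref{thm:uniform} appear in the classification of genus zero simple knots by
Greene, Liang and Luecke \cite{GLL}, which combines Lisca's theorem \cite{Lisca} with
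Morse theory. We use none of these results, and we do not address the case $p<k^2$.

Two ideas below are borrowed. The plan of replacing the modulus $p$ by $k^2$ comes from
\cite{SR}. In particular, Proposition \ref{prop:reduction} is a version of
\cite[Proposition 4.1]{SR}, and the last assertion of Proposition \ref{prop:criteria}
and the easy Proposition \ref{prop:d=1} also have counterparts there. Lemma
\ref{lem:carry} adapts the ``arc-forcing'' argument of Rankin and Housman
\cite{Rankin,Housman} for Hamiltonian cycles and paths in Cayley digraphs on two
generators. The simplification comes from applying this argument to the cells of a
grid. It produces a permutation of $\{1,\dots,d\}$ given by a linear formula modulo
$k$, where $k>2d$. With one exception, such a formula already holds over $\Z$, and
Berge's list can then be read off.

Section \ref{s:defs} defines the grid condition. Section \ref{s:k2} classifies the
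units modulo $k^2$ that satisfy it. Section \ref{s:p} relates it to $G$ and completes
the proof.

\section{Definitions and Basic Properties}\label{s:defs}

In this section and the next, $k\ge2$ is fixed and $q$ is an integer prime to $k$,
considered modulo $k^2$. Set
\[
\Lambda_q:=\{(a,b)\in\Z^2 : b\equiv aq \pmod{k^2}\}.
\]
A {\em grid} is a translate of the partition of $\Z^2$ into the {\em cells}
$w+\{0,\dots,k-1\}^2$, $w\in k\Z^2$.

\begin{definition}
We call $q$ {\em uniform} if there is a grid each of whose cells contains exactly one
point of $\Lambda_q$.
\end{definition}

\begin{prop}\label{prop:sym}
If $q$ is uniform, then so are $-q$ and $q^{-1}$.
\end{prop}

\begin{proof}
The reflections $(a,b)\mapsto(a,-b)$ and $(a,b)\mapsto(b,a)$ take grids to grids, and
take $\Lambda_q$ to $\Lambda_{-q}$ and $\Lambda_{q^{-1}}$ respectively.
\end{proof}

The points of $\Lambda_q$ in the strip $0\le a<k$ have distinct second coordinates.
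List them as $(a_n,b_n)$, $n\in\Z$, with $b_n$ increasing, and put $u_n:=b_n-nk$.
Then $(a_{n+k},b_{n+k})=(a_n,b_n+k^2)$, so $u_{n+k}=u_n$.

\begin{prop}\label{prop:criteria}
The following are equivalent.
\begin{itemize}
\item[(i)] $q$ is uniform.
\item[(ii)] For some $c\in\{0,\dots,k-1\}$, the values of
\[
\nu(a):=\left\lfloor\frac{aq+c}{k}\right\rfloor
\]
at $a=0,\dots,k-1$ are distinct modulo $k$.
\item[(iii)] $u_n-u_m\le k-1$ for all $m,n$.
\end{itemize}
If they fail, then $u_n-u_m\ge k+1$ for some $m,n$.
\end{prop}

\begin{proof}
Any grid can be translated by a vector of $\Lambda_q$ so that the strip $0\le a<k$ is
one of its columns. Translation by $(k,kq)$ preserves both the lattice and the grid and
moves each column to the next, so only this column matters. Its cells are the level
sets of $\phi(a,b):=\lfloor (b+c)/k\rfloor$ for some $c\in\{0,\dots,k-1\}$. Thus $q$
is uniform if and only if, for some $c$, the map $\phi$ is a bijection from the lattice
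points of the strip to $\Z$.

Since $\phi(a,aq+lk^2)=\nu(a)+lk$, this is equivalent to (ii). On the other hand,
$\phi(a_n,b_n)=n+\lfloor(u_n+c)/k\rfloor$ is nondecreasing in $n$, so it is a
bijection exactly when $\lfloor(u_n+c)/k\rfloor$ is constant. Such a $c$ exists
exactly when (iii) holds.

Finally, $u_n-u_m$ never equals $k$. Indeed, if $u_n\equiv u_m\pmod k$, then
$a_nq\equiv a_mq\pmod k$. Hence $a_n=a_m$, so $n\equiv m\pmod k$ and $u_n=u_m$.
\end{proof}

In the language of \cite{SR}, condition (iii) says that the triple $(k^2,q,k)$ is
genus-minimizing. We call a number $c$ as in (ii) an {\em offset} for $q$.

\section{Case $p=k^2$}\label{s:k2}

This section proves the following classification.

\begin{theorem}\label{thm:uniform}
A unit $q$ modulo $k^2$ is uniform if and only if it is of Berge type.
\end{theorem}

\subsection{Parameters}
Let $d:=[q]_k$. Since $d$ is prime to $k$, there is an integer $\tau$, unique
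modulo $k$, with
\[
q\equiv d(1+\tau k)\pmod{k^2}.
\]
For $c\in\{0,\dots,k-1\}$ we then have
\begin{equation}\label{eq:nu}
\nu(a)\equiv \tau da+h(a)\pmod k,
\qquad\text{where } h(a):=\left\lfloor\frac{ad+c}{k}\right\rfloor .
\end{equation}
Up to sign, the expressions in Definition \ref{def:types} all have the form
$d(1+\tau k)$, with $d=1$ in types I and II, $\tau=2\eps$ in type III, and $\tau=\eps$
in types IV and V.

\subsection{Uniform $q$ with $d=1$}

\begin{prop}\label{prop:d=1}
The unit $1+\tau k$ is uniform if and only if $\gcd(\tau,k)\le2$.
\end{prop}

\begin{proof}
Here $h(a)\in\{0,1\}$ for $0\le a<k$, so the values $\nu(a)$ lie in at most two
classes modulo $\gcd(\tau,k)$. This proves necessity. If $\gcd(\tau,k)=1$, then $c=0$
is an offset. If $\gcd(\tau,k)=2$, then $c=k/2$ is an offset, because $\nu(a)$ runs
through the even residues for $a<k/2$ and the odd residues for $a\ge k/2$.
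\end{proof}

\subsection{The Permutation Associated to an Offset}
Given $c\in\{0,\dots,k-1\}$, define for $j=1,\dots,d$
\begin{equation}\label{eq:s}
e_j:=[c-jk]_d,\qquad s_j:=[\,j+\tau(e_j-c)\,]_k .
\end{equation}
As $k$ is prime to $d$, the $e_j$ are a permutation of $0,\dots,d-1$.

\begin{lemma}\label{lem:carry}
If $c$ is an offset for $q$, then $s_1,\dots,s_d$ is a permutation of $1,\dots,d$.
The converse holds when $\gcd(\tau,k)=1$.
\end{lemma}

\begin{proof}
The function $h$ rises from $h(0)=0$ to $h(k)=d$ in steps of $0$ or $1$. For
$1\le j\le d$, let $x_j\in\{1,\dots,k\}$ be the first place where it equals $j$. Then
$0\le x_jd+c-jk<d$, so $x_jd+c-jk=e_j$, and \eqref{eq:nu} gives
$\nu(x_j)\equiv s_j\pmod k$.

Work in the ring $\Z[t]/(t^k-1)$. By \eqref{eq:nu}, for $1\le a\le k$,
\[
t^{\nu(a)}-t^{\tau d}\,t^{\nu(a-1)}=
\begin{cases}(1-t^{-1})\,t^{s_j} & a=x_j,\\ 0 & a\notin\{x_1,\dots,x_d\}.\end{cases}
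\]
Sum over $a$, and put $N:=\sum_{a=0}^{k-1}t^{\nu(a)}$. Since
$t^{\nu(k)}-t^{\nu(0)}=t^d-1=(1-t^{-1})\sum_{j=1}^d t^j$, the result is
\begin{equation}\label{eq:key}
(1-t^{\tau d})\,N=(1-t^{-1})\sum_{j=1}^{d}\left(t^{s_j}-t^{j}\right).
\end{equation}
An element of the ring is annihilated by $1-t^{-1}$ exactly when its $k$ coefficients
are equal. The coefficients of the last sum add up to zero. So the right side vanishes
exactly when that sum is zero, that is, when the $s_j$ are a permutation of
$1,\dots,d$.

Now $c$ is an offset exactly when $N=1+t+\dots+t^{k-1}$, and then the left side
vanishes. Conversely, if the left side vanishes and $\tau d$ is prime to $k$, then the
coefficients of $N$ are equal. They add up to $k$, so each is $1$.
\end{proof}

\subsection{Uniform $q$ with $d\ge2$}\label{ss:d>1}
Throughout this subsection we assume that $2\le d<k/2$ and that $c$ is an offset
for $q$. The first step is to lift \eqref{eq:s} from $\Z/k$ to $\Z$.

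\begin{prop}\label{prop:lift}
Either $q$ is of type {\em V}, or $\tau$ can be chosen in $\{\pm1,\pm2\}$ so that
\begin{equation}\label{eq:lift}
s_j-j=\tau\left(e_j-\tfrac{d-1}{2}\right)\ \text{ for all } j,
\qquad\text{and}\qquad
\tau\left(c-\tfrac{d-1}{2}\right)\in k\Z .
\end{equation}
\end{prop}

\begin{proof}
List the $d$ pairs $(j,s_j)$ in increasing order of $e_j$, and consider the $d-1$
steps from one pair to the next. At each step $e_j$ increases by $1$. The change
$\Delta j$ is therefore congruent modulo $d$ to $r:=[-k^{-1}]_d$, so it is either $r$
(an {\em ascent}) or $r-d$ (a {\em descent}). By \eqref{eq:s} and
Lemma \ref{lem:carry}, the change in $s_j$ satisfies
\[
\Delta s\equiv\Delta j+\tau\pmod k,\qquad |\Delta s|<d<k/2 .
\]
Hence $\Delta s$ takes a single value $\alpha$ on ascents and a single value $\beta$
on descents. If both kinds of step occur, then $\alpha-\beta\equiv d\pmod k$ and
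$|\alpha-\beta|<k$, so $\alpha-\beta$ is $d$ or $d-k$.

\smallskip
\noindent{\bf Case 1:} {\em only one kind of step occurs, or $\alpha-\beta=d$.}
Then $\Delta s-\Delta j$ is the same integer at every step, and we choose this integer
as $\tau$. So $s_j-j-\tau e_j$ is constant. Since $\sum_j(s_j-j)=0$ and the $e_j$ have
mean $\frac{d-1}2$, the first part of \eqref{eq:lift} follows. Comparing it with
\eqref{eq:s} gives the second part. Taking $e_j=0$ and using $|s_j-j|\le d-1$, we get
$|\tau|\le2$. Finally $\tau\ne0$, since otherwise \eqref{eq:nu} would allow at most
$d+1<k$ residues among $\nu(0),\dots,\nu(k-1)$.

\smallskip
\noindent{\bf Case 2:} {\em both kinds occur, and $\beta-\alpha=k-d$.}
Different steps start at different values of $s_j$, and only $d-|\sigma|$ elements of
$\{1,\dots,d\}$ can start a step with $\Delta s=\sigma$. Counting the steps gives
\[
d-1\;\le\;(d-|\alpha|)+(d-|\beta|)\;\le\;2d-(k-d)\;\le\;d-1 .
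\]
So equality holds throughout: $k=2d+1$, and there are exactly $d-|\alpha|$ ascents.
Now $r=d-1$, so the only ascent is the step from $j=1$ to $j=d$. Thus $|\alpha|=d-1$.
As $\alpha=\beta-d-1<0$, we have $\alpha=1-d$ and $\beta=2$. A descent has
$\Delta j=-1$, so $\tau\equiv3\pmod k$. The $s_j$ take both parities, so $\alpha$ is
odd and $d$ is even. Finally,
\[
d(1+3k)+(d+1)(k+1)=2k^2 .
\]
Hence $q\equiv-(d+1)(k+1)\pmod{k^2}$, where $d+1=\frac{k+1}2$ is an odd divisor of
$k+1$. This is type V.
\end{proof}

\begin{prop}\label{prop:two}
If \eqref{eq:lift} holds with $\tau=2\eps$, where $\eps=\pm1$, then $q$ is of type
{\em III}.
\end{prop}

\begin{proof}
Choose $j$ with $e_j=0$ if $\eps=1$, and with $e_j=d-1$ if $\eps=-1$. Then
$s_j-j=1-d$, which forces $j=d$. Since $e_d\equiv c\pmod d$, we get
\[
2c\equiv\eps-1\pmod{2d}.
\]
By the second part of \eqref{eq:lift}, $2c$ is either $d-1$ or $d-1+k$. The first
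value would make $d$ divide $\eps$, which is impossible. The second gives
$k-\eps\equiv d\pmod{2d}$, so $\frac{k-\eps}{d}$ is an odd integer.
\end{proof}

For odd $d$, let $\langle x\rangle$ denote the residue of $x$ modulo $d$ that lies
between $-d/2$ and $d/2$. The definition of $e_j$ shows that
\begin{equation}\label{eq:centered}
\text{if } c=\tfrac{d-1}2,\quad\text{then}\quad
\eps(e_j-c)=\langle\rho j\rangle,\quad\text{where }\rho:=\langle-\eps k\rangle .
\end{equation}

\begin{prop}\label{prop:one}
If \eqref{eq:lift} holds with $\tau=\eps=\pm1$, then $q$ is of type {\em IV} or
{\em V}.
\end{prop}

\begin{proof}
The second part of \eqref{eq:lift} shows that $d$ is odd and $c=\frac{d-1}2$. By the
first part and \eqref{eq:centered}, $s_j=j+\langle\rho j\rangle$ for $1\le j\le d$.
Since $s_1\ge1$ and $\rho$ is prime to $d$, we have $1\le\rho<d/2$.

Let $j$ be the least integer with $\rho j>d/2$. Then $2\le j\le d$ and $\rho j<d$, so
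$s_j=j+\rho j-d$. The minimality of $j$ and the inequality $s_j\ge1$ give
\[
2\rho(j-1)\;\le\; d-1\;\le\;\rho j+j-2 .
\]
Comparing the outer terms, we find $(\rho-1)(j-2)\le0$, so $\rho=1$ or $j=2$. If
$\rho=1$, then $d\mid k+\eps$ and $q$ is of type V. If $j=2$, the inequalities give
$2\rho=d-1$. Then $d\mid 2k-\eps$ and $q$ is of type IV.
\end{proof}

\subsection{Classification of Uniform $q$}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Both conditions are unchanged when $q$ is replaced by $-q$.

Suppose that $q$ is uniform, and choose its sign so that $d\le k/2$. If $d=1$, then
$q$ is of type I or II by Proposition \ref{prop:d=1}. Otherwise $2\le d<k/2$, since
$d$ is prime to $k$. Then $q$ is of type III, IV or V by Propositions
\ref{prop:lift}, \ref{prop:two} and \ref{prop:one}.

Conversely, types I and II are uniform by Proposition \ref{prop:d=1}. Next let
$q=d(1+\eps k)$, with $d$ as in type IV or V. In both cases $d$ is odd and prime to
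$k$. If $d>k$, then either $d=2k-\eps$ and $q\equiv k-\eps$, or $d=k+1$, $\eps=1$ and
$q\equiv 2k+1$. These are of type I or II. If $d<k$, take $c=\frac{d-1}{2}$, so that
$s_j\equiv j+\langle\rho j\rangle\pmod k$ by \eqref{eq:centered}. We have
$\rho\equiv1\pmod d$ in type V, and $2\rho\equiv-1\pmod d$ in type IV. Accordingly,
\[
s_j=\begin{cases}2j & j<d/2,\\ 2j-d & j>d/2,\end{cases}
\qquad\text{or}\qquad
s_j=\begin{cases}j/2 & j\text{ even},\\ (j+d)/2 & j\text{ odd}.\end{cases}
\]
Each is a permutation of $1,\dots,d$, so $q$ is uniform by Lemma \ref{lem:carry}.

Finally, let $q=d(1+2\eps k)$, where $k-\eps=dd'$ with $d'$ odd. Then
$q':=d'(1-\eps k)$ is of type V, and
\[
qq'=-\eps(1-\eps k)^2(1+2\eps k)\equiv-\eps\pmod{k^2}.
\]
So type III is uniform by Proposition \ref{prop:sym}.
\end{proof}

\section{Case $p>k^2$}\label{s:p}

It remains to express $G(p,k^2,k)$ in terms of the lattice.

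\begin{prop}\label{prop:reduction}
Suppose that $k\ge2$, $p>k^2$ and $\gcd(p,k)=1$. If $p$ is uniform modulo $k^2$, then
$G(p,k^2,k)<2p$. Otherwise $G(p,k^2,k)>2p$.
\end{prop}

\begin{proof}
Let $f$ be the function \eqref{eq:f} for the triple $(p,k^2,k)$, and write
$G=G(p,k^2,k)$. Let $a_n$, $b_n$ and $u_n$ be as in Section \ref{s:defs}, for the unit
$-p^{-1}$ modulo $k^2$. By Proposition \ref{prop:sym}, this unit is uniform exactly
when $p$ is.

The step from $f(i)$ to $f(i+1)$ is downward exactly when $ik^2=a+bp$ for some
integers $a,b$ with $0\le a<k$. Moreover, $k^2$ divides $a+bp$ exactly when
$(a,b)\in\Lambda_{-p^{-1}}$. So the downward steps start at the integers
\[
i_n:=\frac{a_n+b_np}{k^2},
\]
which increase with $n$. We have $f(i_{n+1})-f(i_n)=k(i_{n+1}-i_n)-p$, and therefore
\begin{equation}\label{eq:compare}
k\bigl(f(i_n)-f(i_m)\bigr)=p\,(u_n-u_m)+(a_n-a_m).
\end{equation}
The maximum of $f$ occurs at some $i_n$, and the minimum at some $i_m+1$. Hence
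\[
G=M+p-k,\qquad\text{where } M:=\max_{m,n}\bigl(f(i_n)-f(i_m)\bigr).
\]

Now apply Proposition \ref{prop:criteria} to \eqref{eq:compare}, noting that
$|a_n-a_m|\le k-1$. If $p$ is uniform, then $kM\le(p+1)(k-1)<kp$, so $G<2p$. If not,
then since $p>k^2$,
\[
kM\;\ge\; p(k+1)-(k-1)\;>\;k(p+k-1).
\]
Thus $M\ge p+k$ and $G\ge2p$. Equality is impossible: $f$ has period $p$ and
$f(i)\equiv ki\pmod p$, so two values of $f$ that are congruent modulo $p$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (A), each of the three conditions implies $q\equiv\pm k^2\pmod p$, and hence
$\gcd(p,k)=1$. Passing to the mirror image if necessary, we may assume that $q=k^2$.
If $k=1$, then $G=p-1$, the integer $p$ is of type I, and the knot is dual to the
unknot, so all three conditions hold. Let $k\ge2$.

Theorem \ref{thm:uniform} and Proposition \ref{prop:reduction} show that (b) and (c)
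are equivalent, and (c) implies (a) by (D). Suppose that (a) holds, and let $g$ be the
genus of the dual knot. The two knots share an exterior, so they have the same
Alexander polynomial, whose breadth is at most $2g$. By (B) and (C),
\[
G(p,k^2,k)-(p-1)\;\le\;2g\;\le\;p+1 .
\]
So $G(p,k^2,k)\le2p$, and the inequality is strict by Proposition
\ref{prop:reduction}. This is (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If a knot in a lens space has an integer surgery to an L-space homology sphere, then
so does the simple knot in its homology class \cite[Theorem 2]{JR}. The proof that (a)
implies (b) used only (A), (B) and (C), so it applies to such a surgery on $K(p,q,k)$.
Hence (b) holds, and so does (c).
\end{proof}

\end{document}
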